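\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\R{{\mathbb R}}
\newcommand{\ce}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Unique determination of ellipsoids in Hilbert space]
{Unique determination of ellipsoids in Hilbert space by their intrinsic volumes and dimension-free stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conjecture of Gusakova and Zaporozhets that an ellipsoid in $\R^n$ is determined by its intrinsic volumes was recently proved by Myroshnychenko, Tatarko and Yaskin. We prove it in Hilbert space, together with a stability estimate that does not involve the dimension. If the first $O(\log^3(1/\eps))$ intrinsic volumes of two ellipsoids agree up to a factor $e^\eps$, then their semi-axes differ by at most $(\log(1/\eps))^{-3/2+o(1)}V_1$, and the exponent $3/2$ is optimal. When the semi-axes decay like $i^{-\alpha}$ with $1/2<\alpha<1$, any set of intrinsic volumes of positive density already determines the ellipsoid. When they decay geometrically, none can be left out. The corresponding uniqueness theorem for dual volumes fails in Hilbert space.
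\end{abstract}

\maketitle

\section{Introduction}

The intrinsic volumes $V_k(K)$ of a convex body $K\subset\R^n$ are defined by the Steiner formula
$$\mathrm{vol}(K+r B_2^n)=\sum_{k=0}^n\kappa_{n-k}V_k(K)r^{n-k},$$
in which $\kappa_k$ is the volume of the unit ball $B_2^k$. They do not depend on the ambient space. Following Sudakov \cite{Su} and Chevet \cite{C}, one can therefore define $V_k(K)$ for a convex set $K$ in a Hilbert space as the supremum of $V_k$ over its finite-dimensional convex subsets. These quantities play a basic role in the theory of Gaussian processes; see \cite{KZ}, \cite{DGZ}. An ellipsoid with semi-axes $a_1\ge a_2\ge\dots\ge0$ has finite intrinsic volumes exactly when $\sum a_i^2<\infty$. In this paper every ellipsoid is assumed to satisfy $0<\sum a_i^2<\infty$, and its dimension may be finite or infinite. Two ellipsoids are called congruent if they have the same semi-axes.

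Gusakova and Zaporozhets conjectured that two ellipsoids in $\R^n$ with equal intrinsic volumes are congruent. The case $n=3$ is due to Petrov and Tarasov \cite{PT}. Myroshnychenko, Tatarko and Yaskin proved the analogous statement for dual volumes in \cite{MTY1}, and very recently the conjecture itself in \cite{MTY2}. The latter proof starts from the equality of the volumes and ends by inverting a matrix of size $n-1$. It gives no estimate, and it does not apply when there is no last intrinsic volume.

We show that the dimension can be removed from the problem.

\begin{theorem}\label{thm:main}
Let $\ce_1$ and $\ce_2$ be ellipsoids in a Hilbert space such that $V_k(\ce_1)=V_k(\ce_2)$ for all $k\ge1$. Then $\ce_1$ and $\ce_2$ are congruent.
\end{theorem}

By formula \eqref{Ts} below, Theorem \ref{thm:main} has a probabilistic form. If $X_1,X_2,\dots$ are independent copies of a centered Gaussian vector in a Hilbert space, then the mean volumes of the simplices $\mathrm{conv}(0,X_1,\dots,X_k)$ determine the non-zero eigenvalues of the covariance. The theorem is not a formal consequence of the finite-dimensional one: in Section \ref{SecDual} we show that the result of \cite{MTY1}, which also holds in every $\R^n$, becomes false in Hilbert space.

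Our second result is quantitative and needs only finitely many intrinsic volumes.

\begin{theorem}\label{thm:stab}
Let $0<\eps<1/100$ and $L=\log(1/\eps)$. Let $\ce_1$ and $\ce_2$ be ellipsoids of arbitrary dimensions, with semi-axes $(a_i)$ and $(b_i)$, such that
\begin{equation}\label{close}
e^{-\eps}V_k(\ce_2)\le V_k(\ce_1)\le e^{\eps}V_k(\ce_2)
\end{equation}
for all $k\le10^6L^3$. Then, with an absolute constant $C$,
$$\sup_i|a_i-b_i|\le C\left(\frac{\log L}{L}\right)^{3/2}V_1(\ce_1).$$
The exponent $3/2$ cannot be increased, even if \eqref{close} holds for all $k$.
\end{theorem}

The left-hand side is the Hausdorff distance between the ellipsoids when their axes are aligned. In particular, $V_1,\dots,V_N$ determine an ellipsoid of any dimension up to an error $CN^{-1/2}(\log N)^{3/2}V_1$, for $N\ge2$. We do not claim that this rate in $N$, or the factor involving $\log L$, is optimal. In a fixed dimension $n$ we obtain a H\"older estimate with the optimal exponent $1/n$; see Section \ref{SecRn}.

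In $\R^n$ all $n$ intrinsic volumes are needed for a generic ellipsoid, as one sees by counting parameters. In Hilbert space the answer depends on how fast the semi-axes decay.

\begin{theorem}\label{thm:sub}
Let $\ce_1$ be an infinite-dimensional ellipsoid with semi-axes $(a_i)$.

{\rm(a)} Suppose that $a_i\sim c\,i^{-\alpha}$, where $c>0$ and $1/2<\alpha<1$, and let $\Lambda\subset\mathbb N$ have positive density. Then every ellipsoid $\ce_2$ with $V_k(\ce_2)=V_k(\ce_1)$ for $k\in\Lambda$ is congruent to $\ce_1$.

{\rm(b)} Suppose that $\sup_i a_{i+1}/a_i<1$. Then for every $l\ge1$ there is an ellipsoid $\ce_2$ with $V_k(\ce_2)=V_k(\ce_1)$ for all $k\ne l$ and $V_l(\ce_2)\ne V_l(\ce_1)$.
\end{theorem}

For example, if $d/2<s<d$, the unit ball of the Sobolev space $H^s(\mathbb T^d)$, viewed in $L^2(\mathbb T^d)$, is determined among all ellipsoids by its intrinsic volumes along any infinite arithmetic progression. We leave open the case of power decay with $\alpha\ge1$.

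Our starting point is the method of \cite{MTY2}, where intrinsic volumes are regarded as functions of the coefficients of $\prod(1+a_i^2t)$. In finite dimensions, formulas \eqref{vk} and \eqref{der}, the first inequality of Lemma \ref{lem:ineq}(c) and identity \eqref{square} appear there; we include their short proofs. We turn these facts into a nonlinear maximum principle, in which the gap in the Alexandrov--Fenchel inequality replaces the missing boundary condition $V_n(\ce_1)=V_n(\ce_2)$. We then localize this principle. Theorem \ref{thm:sub}(a) also uses an integral representation of the generating function of the intrinsic volumes.

\section{Preliminaries}

Let $\ce$ be an ellipsoid of dimension $n\le\infty$. Put $x_i=a_i^2$ and $v_k(\ce)=V_k(\ce)/\kappa_k$. We call the entire function
$$P(t)=\prod_i(1+x_it)=\sum_{m=0}^n p_mt^m$$
the {\it series of} $\ce$. Its zeros determine the semi-axes. Newton's inequalities give
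\begin{equation}\label{Newton}
p_m^2\ge\frac{m+1}{m}\,p_{m-1}p_{m+1},\qquad p_m\le\frac{p_1^m}{m!}.
\end{equation}
Tsirelson's formula (see \cite[Thm 1.9]{KZ}) states that
\begin{equation}\label{Ts}
V_k(\ce)=\frac{(2\pi)^{k/2}}{k!}\,\mathbb E\,\Big(\det\sum_i x_ig_ig_i^T\Big)^{1/2},
\end{equation}
where the $g_i$ are independent standard Gaussian vectors in $\R^k$. In particular, $V_k(\ce)$ is the limit of the intrinsic volumes of the ellipsoids with semi-axes $a_1,\dots,a_N$. The Alexandrov--Fenchel inequality implies (see \cite{C}, \cite{M})
\begin{equation}\label{AF}
V_k^2\ge\frac{k+1}{k}\,V_{k-1}V_{k+1}.
\end{equation}

Let $p_m^{(i)}$ be the coefficients of $P(t)/(1+x_it)$. Gusakova, Spodarev and Zaporozhets \cite[Thm 1]{GSZ} proved that, for $1\le k\le n<\infty$,
\begin{equation}\label{GSZ}
v_k(\ce)=\int_0^\infty\frac{u^{k-1}H_k(u^2)}{\sqrt{P(u^2)}}\,du,\qquad H_k(t)=\sum_i\frac{x_ip^{(i)}_{k-1}}{1+x_it}.
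\end{equation}
Since $H_k\le kp_k$, this extends to $n=\infty$ by dominated convergence. Note that
\begin{equation}\label{genH}
\sum_{k\ge1}H_k(t)s^{k-1}=P(s)\sum_i\frac{x_i}{(1+x_is)(1+x_it)}=\frac{sP'(s)-P(s)\,tP'(t)/P(t)}{s-t}.
\end{equation}

We will need series that do not come from ellipsoids. Call $Q(t)=\sum_{m=n_0}^nq_mt^m$, where $-\infty<n_0<n\le\infty$, {\it admissible} if all $q_m$ are positive and the series converges for $t>0$. Inequalities between series are understood coefficientwise. Put
$$T_k(t)=\sum_{m<k}q_mt^m,\qquad A_k(t)=\sum_{m<k}(k-m)q_mt^m,$$
and define $v_{n_0}(Q)=\sqrt{q_{n_0}}$ and
\begin{equation}\label{vk}
v_k(Q)=-\frac12\int_0^\infty t^{-k/2}Q^{1/2}\Big(\frac{T_k}{Q}\Big)'dt,\qquad n_0<k\le n.
\end{equation}
For the series $P$ of $\ce$, expanding \eqref{genH} in $s$ gives $t^{k-1}H_k=-P\,(T_k/P)'$. Hence $v_k(P)=v_k(\ce)$. A change of variables shows that, for $c,z>0$ and $l\in\mathbb Z$,
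\begin{equation}\label{hom}
v_{k+l}\big(c^2t^lQ(z^2t)\big)=cz^kv_k(Q).
\end{equation}

\begin{lemma}\label{lem:basic}
{\rm(a)} Let $P$ and $Q$ be admissible, with the same lowest term, and let both contain a term of degree $k$. If $p_m=q_m$ for all $m<k$, then
\begin{equation}\label{diff}
v_k(Q)-v_k(P)=\frac12\int_0^\infty t^{-k/2-1}A_k\,\big(P^{-1/2}-Q^{-1/2}\big)\,dt.
\end{equation}

{\rm(b)} For $n_0\le k<n$, formula \eqref{vk} holds with $T_{k+1}$ in place of $T_k$. If $n<\infty$, then $v_n(Q)=\sqrt{q_n}$ and $v_k(Q(t))=v_{-k}(Q(1/t))$ for $n_0\le k\le n$.
\end{lemma}

\begin{proof}
By \eqref{hom} we may take $n_0=0$. Part (a) is trivial for $k=0$. For $k\ge1$, the integrand in \eqref{vk}, including the factor $-1/2$, equals
$$-\big(t^{-k/2}T_kQ^{-1/2}\big)'-\frac12t^{-k/2-1}A_kQ^{-1/2}.$$
This also shows that \eqref{vk} converges at infinity. Subtract the same expression for $P$. The function $t^{-k/2}T_k(P^{-1/2}-Q^{-1/2})$ is $O(t^{k/2})$ at zero and $O(1/t)$ at infinity, so we get \eqref{diff}.

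For (b), let $y=q_kt^k/Q$. The expression in \eqref{vk} minus the same expression with $T_{k+1}$ equals $\sqrt{q_k}\,[\sqrt y\,]_0^\infty$. This is $-\sqrt{q_k}$ for $k=0$, zero for $0<k<n$, and $\sqrt{q_k}$ for $k=n$. As $T_0=0$ and $T_{n+1}=Q$, the first two claims follow. The last follows from them by the substitution $t\to1/t$.
\end{proof}

We refer to $Q(t)\to Q(1/t)$ as {\it reflection}. By \eqref{diff}, $v_k(Q)$ is the limit of the values of $v_k$ on the partial sums of $Q$. For finite sums, \eqref{diff} also gives
\begin{equation}\label{der}
\frac{\partial v_k}{\partial q_m}=\frac14\int_0^\infty t^{m-k/2-1}A_kQ^{-3/2}\,dt,\qquad m\ge k,\ m>n_0.
\end{equation}
By reflection, $v_k$ is a $C^1$ non-decreasing function of all the coefficients.

The first part of the next lemma is in the spirit of Barvinok's estimates for mixed volumes of ellipsoids \cite{Ba}.

\begin{lemma}\label{lem:ineq}
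Let $\ce$ be an ellipsoid of dimension $n\le\infty$ and let $v_k=v_k(\ce)$. Then

{\rm(a)} $p_k\le v_k^2\le(k+1)p_k$ for all $k$;

{\rm(b)} $v_{k-1}v_{k+1}\le\big(1-\frac1{2k+2}\big)v_k^2$ for $k\ge1$;

{\rm(c)} $(v_{k+1}/v_k)^2\le p_k/p_{k-1}$ and $(v_k/v_{k-1})^2\ge p_{k+1}/p_k$ for $1\le k<n$.
\end{lemma}

\begin{proof}
By approximation we may assume that $n<\infty$.

(a) By the Cauchy--Binet formula, the square root in \eqref{Ts} is the Euclidean norm of the vector with coordinates $|\det(g_i)_{i\in I}|\prod_{i\in I}a_i$, $|I|=k$. The mean of the norm is at least the norm of the mean. Since $v_k(B_2^k)=1$, this gives $v_k\ge\sqrt{p_k}$. The mean square of the norm is $k!\,p_k$, so $v_k^2\le2^k\Gamma(\frac k2+1)^2p_k/k!$. By the log-convexity of $\Gamma$, every $\binom kj$ is at most $k!/\Gamma(\frac k2+1)^2$. Summing over $j$ gives the upper bound.

(b) The sequence
$$\beta_k=\frac{\Gamma(\frac{k+1}2)\Gamma(\frac{k+3}2)}{\Gamma(\frac k2+1)^2}$$
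decreases, because $(\log\Gamma)''$ does. Hence $\beta_k^2\le\beta_{k-1}\beta_k=(k+1)/k$. Since $\beta_k=\kappa_k^2/(\kappa_{k-1}\kappa_{k+1})$, inequality \eqref{AF} yields $v_{k-1}v_{k+1}\le\sqrt{k/(k+1)}\,v_k^2$.

(c) We have
$$p_kp_{k-1}^{(i)}-p_{k-1}p_k^{(i)}=x_i\big((p^{(i)}_{k-1})^2-p^{(i)}_{k-2}p^{(i)}_k\big)\ge0,$$
so $H_{k+1}\le(p_k/p_{k-1})H_k$. By \eqref{GSZ}, the Cauchy--Schwarz inequality and Lemma \ref{lem:basic}(b),
$$v_{k+1}^2\le\int_0^\infty\frac{u^{k+1}H_{k+1}(u^2)}{\sqrt{P(u^2)}}du\int_0^\infty\frac{u^{k-1}H_{k+1}(u^2)}{\sqrt{P(u^2)}}du\le v_k\cdot\frac{p_k}{p_{k-1}}v_k.$$
The second inequality is the first one for the polar ellipsoid, whose series is $t^nP(1/t)/p_n$.
\end{proof}

\section{Main results}\label{SecMain}

Fix an index $k$ and put
$$\Delta(Q)=v_{k+1}(Q)-2v_k(Q)+v_{k-1}(Q).$$
An admissible series is {\it peaked} (at $k$) if $n_0<k<n$, $q_k=1$, and its coefficients are non-decreasing for $m\le k$ and non-increasing for $m\ge k$.

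\begin{lemma}\label{lem:comp}
{\rm(a)} If $P$ and $Q$ are peaked and $P\le Q$, then $\Delta(P)\le\Delta(Q)\le0$.

{\rm(b)} If $Q$ and $R$ are peaked finite sums and $Q\le R\le2Q$, then
$$\Delta\big((1-\theta)Q+\theta R\big)\le(1-6\theta)\Delta(Q),\qquad0\le\theta\le1.$$
\end{lemma}

\begin{proof}
It is enough to treat finite sums. Since $A_{k+1}=A_k+T_{k+1}$ and $A_{k-1}=A_k-T_k$, we have
\begin{equation}\label{square}
U:=A_{k+1}-2\sqrt t\,A_k+tA_{k-1}=(1-\sqrt t)^2A_k+T_{k+1}-tT_k.
\end{equation}
For a peaked series, $T_{k+1}-tT_k$ has non-negative coefficients, so $U(t)\ge0$. If $P\le Q$ differ only in degrees above $k$, then \eqref{diff} gives
$$\Delta(Q)-\Delta(P)=\frac12\int_0^\infty t^{-(k+3)/2}\,U\,\big(P^{-1/2}-Q^{-1/2}\big)\,dt\ge0.$$
By reflection, the same inequality holds if they differ only in degrees below $k$. Changing one side at a time, we get $\Delta(P)\le\Delta(Q)$ in general.

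Next consider the peaked series $B(t)=\binom{2M}{M}^{-1}t^{k-M}(1+t)^{2M}$, which comes from a ball. By reflection $v_{k+1}(B)=v_{k-1}(B)$, so $\Delta(B)\le0$ by Lemma \ref{lem:ineq}(b). The coefficientwise product of $Q$ and $B$ is peaked, does not exceed $B$, and tends to $Q$ as $M\to\infty$. Hence $\Delta(Q)\le0$.

For (b), let $Q_\theta=(1-\theta)Q+\theta R$ and $F(\theta)=\Delta(Q_\theta)$. The function $U$ is linear in the coefficients, and the $k$-th coefficient of $Q_\theta$ is constant. So \eqref{der}, \eqref{square} and their reflections give
$$F'(\theta)=\int_0^\infty\big((1-\theta)X+\theta Y\big)Q_\theta^{-3/2}\,dt,$$
where the functions $X,Y\ge0$ do not depend on $\theta$. Put $J=\int_0^\infty(X+Y)Q^{-3/2}dt$. From $Q\le Q_\theta\le2Q$ we get $F'\le J$ and $F(1)-F(0)\ge2^{-5/2}J$. Since $F(1)\le0$, it follows that $F'\le-6F(0)$.
\end{proof}

From now on $P$ and $Q$ are the series of $\ce_1$ and $\ce_2$. For $m$ not exceeding their dimensions, we write
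$$d_m=\frac12\log\frac{p_m}{q_m},\qquad\eps_m=\log\frac{V_m(\ce_1)}{V_m(\ce_2)}.$$
Then $d_0=0$, and Lemma \ref{lem:ineq}(a) gives the a priori bound
\begin{equation}\label{apriori}
|d_m|\le|\eps_m|+\frac12\log(m+1).
\end{equation}

Let $k\ge1$ be smaller than both dimensions. By \eqref{Newton} and Lemma \ref{lem:ineq}(b),(c), there is a number $z$ such that
$$\max\left\{\sqrt{\frac{q_{k+1}}{q_k}},\frac{v_{k+1}(Q)}{v_k(Q)}\right\}\le z\le\min\left\{\sqrt{\frac{q_k}{q_{k-1}}},\frac{v_k(Q)}{v_{k-1}(Q)}\right\}.$$
Given an affine function $\ell(m)=d_k+\mu(m-k)$ with $\mu\ge0$, define series $\widehat Q$ and $\widehat P$ by
\begin{equation}\label{hat}
\hat q_m=\frac{q_m}{q_k}z^{2(k-m)},\qquad\hat p_m=\frac{p_m}{q_k}z^{2(k-m)}e^{-2\ell(m)}.
\end{equation}
Thus $\widehat Q$ is peaked and does not depend on $\ell$. Moreover, $\hat p_k=1$, and $v_k(\widehat Q)\ge1$ by Lemma \ref{lem:ineq}(a).

\begin{lemma}\label{lem:touch}
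Suppose that $|\eps_j|\le\eps$ for $j=k-1,k,k+1$, and let $\delta=-\Delta(\widehat Q)/v_k(\widehat Q)$. Then $\delta\ge1/(2k+2)$ and
\begin{equation}\label{lower}
\Delta(\widehat P)\ge-e^{-d_k}\big(\delta e^\mu+4\sinh\eps\big)v_k(\widehat Q).
\end{equation}
If, in addition, the two dimensions are equal and $d_m\le\ell(m)$ for all $m$, then
\begin{equation}\label{maxpr}
d_k\le\mu+8(k+1)\sinh\eps.
\end{equation}
\end{lemma}

\begin{proof}
By the choice of $z$, the ratios $\omega_\pm=v_{k\pm1}(\widehat Q)/v_k(\widehat Q)$ are at most $1$. Hence, by Lemma \ref{lem:ineq}(b),
$$\delta=2-\omega_+-\omega_-\ge1-\omega_+\omega_-\ge\frac1{2k+2}.$$
By \eqref{hom}, $v_j(\widehat P)=e^{\eps_j-\ell(j)}v_j(\widehat Q)$. Also $\omega_+e^{-\mu}+\omega_-e^\mu\ge2\cosh\mu-\delta e^\mu\ge2-\delta e^\mu$. Therefore
$$\Delta(\widehat P)\ge e^{-d_k}\big(e^{-\eps}(2-\delta e^\mu)-2e^\eps\big)v_k(\widehat Q),$$
which implies \eqref{lower}.

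Under the additional assumptions, $\widehat P\le\widehat Q$. The coefficients of $\widehat P$ are log-concave and maximal at $k$, so $\widehat P$ is peaked. Lemma \ref{lem:comp}(a) and \eqref{lower} give $\delta(e^{d_k}-e^\mu)\le4\sinh\eps$. If $d_k\ge\mu$, then $d_k-\mu\le e^{d_k}-e^\mu$, and \eqref{maxpr} follows.
\end{proof}

\begin{proposition}\label{prop:global}
Let $0\le\eps\le1$ and suppose that \eqref{close} holds for all $k$. Then $\ce_1$ and $\ce_2$ have the same dimension $n$, and $|\log(p_m/q_m)|\le60m\eps$ for all $m\le n$.
\end{proposition}

\begin{proof}
The dimensions agree, because $V_k>0$ exactly when $k$ does not exceed the dimension. Let $\mu=\sup_md_m/(m+2)$. We claim that $\mu\le10\eps$.

If $\mu>0$, then by \eqref{apriori} the supremum is attained at some $k\ge1$. If $k=n$, then $d_k=\eps_k$ by Lemma \ref{lem:basic}(b), and the claim holds. Otherwise we apply \eqref{maxpr} with $\ell(m)=\mu(m+2)$. It gives $(k+1)\mu\le8(k+1)\sinh\eps$, so again $\mu\le10\eps$.

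Thus $d_m\le30m\eps$ for $m\ge1$. Exchanging $\ce_1$ and $\ce_2$ gives the lower bound.
\end{proof}

{\bf Proof of Theorem \ref{thm:main}.} Proposition \ref{prop:global} with $\eps=0$ shows that $P=Q$. Comparing zeros, we find that the semi-axes coincide. \qed

\medskip

To use only finitely many intrinsic volumes, we need to know that $\Delta$ hardly depends on distant coefficients. For a series $R$ peaked at $k$, let $R^w$ be the sum of its terms with $|m-k|\le w$. In this section and the next, $C$ and $c$ denote positive absolute constants.

\begin{lemma}\label{lem:local}
Let $R=\sum_{m\ge0}r_mt^m$ be peaked at $k$ and log-concave. Suppose that $r_0,\dots,r_N>0$ and $r_m^2\ge e^{1/N}r_{m-1}r_{m+1}$ for $0<m<N$. If $4\le w\le N-k$, then
$$|\Delta(R)-\Delta(R^w)|\le CN^2e^{-w^2/(32N)}\Big(1+\max_{|j-k|\le1}\frac{v_j(R)}N\Big).$$
\end{lemma}

\begin{proof}
Shift the indices so that $k=0$, and let $R^+$ be obtained by deleting the terms with $m>w$. Put $h=\lfloor w/2\rfloor$, $t_0=r_h/r_{h+1}\ge1$ and $\eta=e^{-w^2/(16N)}$.

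The sequence $r_mt_0^m$ is maximal at $m=h$ and $m=h+1$. By the assumption on the coefficients, its terms with $m=0$ and $m=w$ are at most $\eta r_ht_0^h$. Beyond $w$, each term is at most $e^{-1/N}$ times the previous one. Consequently,
$$R(t)-R^+(t)\le N\eta\,r_ht^h\quad(t\le t_0),\qquad R^+(t)\ge1/\eta\quad(t\ge t_0).$$

For $|j|\le1$, write $v_j(R)-v_j(R^+)\ge0$ as the integral \eqref{diff}. On $(0,t_0)$ we have $(R^+)^{-1/2}-R^{-1/2}\le\frac12N\eta\,r_ht^h(R^+)^{-3/2}$. By \eqref{der}, this part of the integral is at most
$$N\eta\,r_h\frac{\partial v_j}{\partial r_h}(R^+)\le\frac12N\eta\,v_j(R^+)\le\frac12N\eta\,v_j(R).$$
Here we used Euler's identity for the non-decreasing function $v_j$, which is homogeneous of degree $1/2$. For $t\ge t_0$ we have $A_j\le N^2t^{j-1}$, so the remaining part is at most $\frac12N^2\sqrt\eta\int_1^\infty t^{-3/2}dt=N^2\sqrt\eta$.

If there are terms with $m<-w$, we remove them by applying the same argument to the reflection of $R^+$.
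\end{proof}

\begin{proposition}\label{prop:local}
Let $\eps>0$ be smaller than a suitable absolute constant, $L=\log(1/\eps)$ and $N=\lfloor10^6L^3\rfloor$. If \eqref{close} holds for $k\le N$, then
$$e^{-\sqrt\eps}q_m\le p_m\le e^{\sqrt\eps}q_m,\qquad m\le N/16.$$
\end{proposition}

\begin{proof}
If one of the dimensions is less than $N$, then so is the other, and \eqref{close} holds for all $k$. In this case Proposition \ref{prop:global} applies. Assume that both dimensions are at least $N$.

Put $\gamma=4L/N$ and $w=\lfloor1/(10\gamma)\rfloor$. Then $w\le N/2$ and $w^2\ge500LN$. Let $\lambda\ge0$ be the least number such that
$$2d_m\le b(m):=\log(1+\lambda e^{\gamma m}),\qquad0\le m\le N.$$
It suffices to prove that $\lambda\le100N\eps$. Indeed, for $m\le N/16$ this gives $2d_m\le100N\eps^{3/4}\le\sqrt\eps$, and the lower bound follows by symmetry.

We may assume that $\lambda\ge\eps$. Then $2d_k=b(k)$ for some $k\ge1$. Since $b(N/2)\ge L$, \eqref{apriori} shows that $k<N/2$. Let $\sigma=1-e^{-b(k)}\in(0,1)$. The convex function $b$ satisfies $b(k+j)-b(k)=\log(1+\sigma(e^{\gamma j}-1))$, so
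\begin{equation}\label{taylor}
0\le b(k+j)-b(k)-\sigma\gamma j\le\sigma\gamma^2j^2,\qquad|j|\le w.
\end{equation}

Define $\widehat Q$ by \eqref{hat}, and choose $k'\in\{k-1,k+1\}$ so that $\hat q_{k'}$ is the larger of $\hat q_{k\pm1}$. Let $\ell$ be the affine function that agrees with $b/2$ at $k$ and $k'$, and use it to define $\widehat P$. By \eqref{taylor}, its slope satisfies $|2\mu-\sigma\gamma|\le\sigma\gamma^2$. Hence $0\le\mu\le\sigma\gamma$ and $b(k+j)-2\ell(k+j)\le2\sigma\gamma^2j^2\le0.02$ for $|j|\le w$. It follows that
\begin{equation}\label{excess}
\hat p_{k'}\le\hat q_{k'},\qquad\hat p_{k+j}\le(1+3\sigma\gamma^2j^2)\,\hat q_{k+j}\quad(|j|\le w).
\end{equation}

By \eqref{Newton}, the second differences of $-\log\hat q_m$ are at least $1/N$ for $0<m<N$. So $\hat q_{k+j}\le e^{-j^2/(4N)}$ whenever $|j|\le w$ and $k+j\ne k'$. Let $R$ be the peaked sum with coefficients $r_m=\min\{1,2\hat q_m\}$, $|m-k|\le w$. As $w^2\ge4N$, for the same $j$ we have $r_{k+j}\ge(1+j^2/w^2)\hat q_{k+j}$. Together with \eqref{excess}, this gives
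$$\widehat P^w\le(1-\theta)\widehat Q^w+\theta R,\qquad\theta=3\sigma\gamma^2w^2\le0.03\,\sigma.$$
In particular, $\hat p_{k\pm1}\le1$, so $\widehat P$ is peaked. Lemma \ref{lem:comp} now yields $\Delta(\widehat P^w)\le(1-6\theta)\Delta(\widehat Q^w)$.

Lemma \ref{lem:local} applies to $\widehat P$ and $\widehat Q$ by \eqref{Newton}, and the numbers $v_j$ occurring there are at most $\sqrt N$ by Lemma \ref{lem:ineq}(a). Since $w^2\ge500LN$, we obtain
$$\Delta(\widehat P)\le(1-6\theta)\Delta(\widehat Q)+\eps^2.$$
Combine this with \eqref{lower}. Using $v_k(\widehat Q)\ge1$ and $e^{d_k}\le2\sqrt N$, we get
$$\delta\big(e^{d_k}(1-6\theta)-e^\mu\big)\le5\eps.$$
Now $e^{d_k}=(1-\sigma)^{-1/2}\ge1+\sigma/2$. Hence the expression in parentheses is at least
$$(1+\sigma/2)(1-0.18\,\sigma)-1-2\sigma\gamma\ge\sigma/5.$$
As $\delta\ge1/(2N)$, we conclude that $\sigma\le50N\eps$. Thus $\lambda\le\lambda e^{\gamma k}=\sigma/(1-\sigma)\le100N\eps$.
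\end{proof}

It remains to pass from the coefficients to the zeros. Suppose that $a_j>b_j$, and put
\begin{equation}\label{interval}
r_0=a_j^{-2},\qquad\tau=1-b_j/a_j,\qquad I=(\log r_0,\log r_0+\tau).
\end{equation}
If $\log r\in I$, then $P$ has at least $j$ zeros in the disc $|t|<r$, while $Q$ has fewer than $j$. The minimum of $|P|$ on the circle $|t|=r$ is attained at $-r$. By Rouch\'e's theorem,
\begin{equation}\label{Rouche}
\prod_i\left|\frac{1-x_ir}{1+x_ir}\right|=\frac{|P(-r)|}{P(r)}\le\frac1{P(r)}\sum_m|p_m-q_m|r^m,\qquad\log r\in I.
\end{equation}
Since $|\tanh(y/2)|\ge\frac13\min\{|y|,1\}$, each factor satisfies
\begin{equation}\label{mean}
\frac1\tau\int_I\log\left|\frac{1-x_ie^s}{1+x_ie^s}\right|ds\ge\log\frac\tau{20}.
\end{equation}

{\bf Proof of Theorem \ref{thm:stab}.} The optimality of the exponent is shown in the next section. Rescale so that $\max\{p_1,q_1\}=1$. Then all semi-axes are at most $1$ and $V_1(\ce_1)\ge2e^{-\eps}>1$, so we may assume that $L$ is large. Proposition \ref{prop:local} and the bounds $p_m,q_m\le1/m!$ give
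\begin{equation}\label{PQ}
\sum_m|p_m-q_m|r^m\le3\sqrt\eps\,P(r),\qquad0<r\le L^3.
\end{equation}

By symmetry, it suffices to rule out the inequality $a_j-b_j\ge K(\log L/L)^{3/2}$ for a large absolute constant $K$. Suppose that it holds. In the notation \eqref{interval}, it reads
\begin{equation}\label{contra}
\tau\ge K\sqrt{r_0}\,(\log L/L)^{3/2}.
\end{equation}
As $\tau\le1\le r_0$, we have $r_0\le(L/\log L)^3$ and $\tau\ge L^{-3/2}$.

First we show that $r_0$ is large. In \eqref{Rouche}, the factors with $x_i\le1/(2er_0)$ are at least $e^{-3x_ir}$, so their product is at least $e^{-3er_0}$. There are at most $2er_0$ other factors. Average the logarithm of \eqref{Rouche} over $I$ and use \eqref{mean} and \eqref{PQ}. This gives $L\le Cr_0\log L$. Now \eqref{contra} implies
\begin{equation}\label{taularge}
\tau\ge cK\,\frac{\log L}{L}.
\end{equation}

Next consider the difference of counting functions
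$$D(y)=\#\{i:a_i^2e^y>1\}-\#\{i:b_i^2e^y>1\}.$$
It satisfies $|D(y)|\le e^y$ everywhere and $D\ge1$ on $I$. Moreover,
$$h(s):=\log\frac{P(e^s)}{Q(e^s)}=\int_\R\frac{D(y)}{1+e^{y-s}}\,dy.$$
We have $|h(s)|\le e^s$ for all $s$, and $|h(s)|\le4\sqrt\eps$ when $e^s\le L^3$, by \eqref{PQ}. Let $y_0$ be the midpoint of $I$, let $M=\lceil5\log L\rceil$, and put
$$\psi(y)=e^{-L(y-y_0)^2/100}\left(\frac{\sin(4(y-y_0)/\tau)}{4(y-y_0)/\tau}\right)^{2M}.$$
This function is non-negative on $\R$. It is at least $1/2$ for $|y-y_0|\le L^{-2}$, and at most $4^{-M}e^{-(y-y_0)^2}$ outside $I$. Therefore
\begin{equation}\label{testlow}
\int_\R D\psi\,dy\ge L^{-2}-Cr_04^{-M}\ge\tfrac12L^{-2}.
\end{equation}

On the other hand, the function $s\mapsto\psi(s-\pi\ii)/(1+e^{y-s})$ has one pole in the strip $0<\Im s<2\pi$, with residue $\psi(y)$. By the residue theorem and Fubini's theorem,
$$2\pi\ii\int_\R D\psi\,dy=\int_\R h(s)\big(\psi(s-\pi\ii)-\psi(s+\pi\ii)\big)\,ds.$$
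If $K$ is large, then \eqref{taularge} gives $8\pi M/\tau\le L/10$. Since $|\sin\zeta/\zeta|\le e^{|\Im\zeta|}$, we get
$$|\psi(s\pm\pi\ii)|\le\exp\big(L/5-L(s-y_0)^2/100\big).$$
For $s\le y_0+6$ we have $e^s\le L^3$, so this range contributes at most $Ce^{-0.3L}$. The range $s>y_0+6$ contributes at most $Cr_0e^{-0.16L}$. For large $L$ this contradicts \eqref{testlow}. \qed

\section{Intrinsic volumes of ellipsoids in $\R^n$}\label{SecRn}

In a fixed dimension, the semi-axes depend on the intrinsic volumes as well as the roots of a polynomial depend on its coefficients.

\begin{theorem}\label{thm:holder}
Let $\ce_1$ and $\ce_2$ be $n$-dimensional ellipsoids, $n<\infty$, satisfying \eqref{close} for $k=1,\dots,n$. Then, with an absolute constant $C$,
$$|a_j-b_j|\le C\eps^{1/n}\max\{a_j,b_j\},\qquad j=1,\dots,n.$$
The exponent $1/n$ cannot be increased.
\end{theorem}

\begin{proof}
If $60n\eps>1$, then $\eps^{1/n}\ge1/60$ and there is nothing to prove. Otherwise, suppose that $a_j>b_j$. By Proposition \ref{prop:global}, the right-hand side of \eqref{Rouche} is at most $120n\eps$. So \eqref{mean} gives $(\tau/20)^n\le120n\eps$, which is the required estimate.

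For optimality we use shifted Chebyshev polynomials, a familiar source of such examples; compare \cite{AOSS}. Let $0<\eta\le1/4$, and let the squared semi-axes of $\ce_1$ and $\ce_2$ be
$$1+\eta\cos\frac{2j\pi}n\quad\mbox{and}\quad1+\eta\cos\frac{(2j+1)\pi}n,\qquad j=0,\dots,n-1.$$
The two families of cosines are the roots of the monic polynomials $2^{1-n}(\cos(n\arccos y)\mp1)$. Hence $p_m=q_m$ for $m<n$ and $|p_n-q_n|=4(\eta/2)^n$, while $p_n,q_n\ge(3/4)^n$. Since $v_k$ is non-decreasing and homogeneous of degree $1/2$ in the coefficients, \eqref{close} holds for all $k$ with $\eps=2\eta^n$. For fixed $n$ and $\eta\to0$, the quantity $\max_j|a_j-b_j|$ has order $\eta$, that is, $\eps^{1/n}$.
\end{proof}

The same example completes the proof of Theorem \ref{thm:stab}. Take $\eta=1/4$ and let $n\to\infty$, so that $L$ has order $n$. A cosine of the first family lying in $[-1/2,1/2]$ is at distance at least $c/n$ from every cosine of the second family. Hence $\max_j|a_j-b_j|\ge c/n$. By Lemma \ref{lem:ineq}(a), $V_1(\ce_1)\le C\sqrt n$. Thus $\max_j|a_j-b_j|\ge cL^{-3/2}V_1(\ce_1)$.

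\section{Subsequences of intrinsic volumes}

In this section the constants may depend on the ellipsoids. For part (a) of Theorem \ref{thm:sub} we show that $\sum v_kz^k$ is bounded outside a sector as narrow as its growth allows. We then use the classical method of interpolating Taylor coefficients by a function of exponential type; see \cite{Bo}.

\medskip

{\bf Proof of Theorem \ref{thm:sub}(a).} Let $\rho=1/(2\alpha)\in(1/2,1)$. The number $\nu(s)$ of zeros of $P$ in $[-s,0]$ is asymptotic to a multiple of $s^\rho$. Hence, for some $A>0$,
$$\log P(t)=\int_0^\infty\frac{t\,\nu(s)}{s(s+t)}\,ds\sim At^\rho,\qquad t\to+\infty.$$
For a series with positive log-concave coefficients, this relation is equivalent to
\begin{equation}\label{coef}
p_k^{1/k}\sim(eA\rho/k)^{1/\rho}.
\end{equation}
Indeed, the maximal term $P_*(t)=\max_kp_kt^k$ satisfies $P_*(t)\le P(t)\le P_*(t/\theta)/(1-\theta)$ for $0<\theta<1$, and log-concavity gives $p_k=\min_tP_*(t)t^{-k}$.

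By Lemma \ref{lem:ineq}(a), the numbers $q_k$ satisfy \eqref{coef} along $\Lambda$. The sequence $q_k^{1/k}$ is non-increasing, and the ratio of consecutive elements of $\Lambda$ tends to $1$. So the $q_k$ satisfy \eqref{coef} along all integers, and $\log Q(t)\sim At^\rho$. The next two paragraphs apply equally to $P$ and to $Q$.

For $|\arg t|\le\pi-\eta$ we have $|\log(1+t)|\le C_\eta\log(1+|t|)$. Thus the functions $r^{-\rho}\log Q(rt)$, $r\ge1$, are locally bounded on $\mathbb C\setminus(-\infty,0]$. By Vitali's theorem they converge to $At^\rho$ as $r\to\infty$. Hence
$$\log|Q(re^{\ii\vartheta})|=Ar^\rho(\cos\rho\vartheta+o(1)),$$
locally uniformly in $|\vartheta|<\pi$. The cosine changes sign at $|\vartheta|=\pi\alpha$, and $|Q(re^{\ii\vartheta})|$ decreases in $|\vartheta|\in[0,\pi]$. So, for each small $\eta>0$,
\begin{equation}\label{sectors}
\begin{aligned}
|Q(t)|&\le C_\eta&&\mbox{if }\pi\alpha+\eta\le|\arg t|\le\pi,\\
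|Q(t)|&\ge c_\eta\exp(c_\eta|t|^\rho)&&\mbox{if }|\arg t|\le\pi\alpha-2\eta.
\end{aligned}
\end{equation}

Let $S_Q(z)=\sum_{k\ge0}v_k(Q)z^k$. By Lemma \ref{lem:ineq}(a),
$$|S_Q(z)|\le C\sqrt{Q(4|z|^2)}\le C\exp(C|z|^{1/\alpha}).$$
Put $G(u)=Q(zu)/\sqrt{Q(u^2)}$. Logarithmic differentiation gives
$$G'(u)=(z-u)\,G(u)\sum_i\frac{b_i^2}{(1+b_i^2zu)(1+b_i^2u^2)}.$$
Sum \eqref{GSZ} over $k$ with the help of \eqref{genH}, and integrate by parts. For $z\notin[0,\infty)$ we obtain
\begin{equation}\label{S}
S_Q(z)=1+z\int_0^\infty\frac{G'(u)}{z-u}\,du=-z\int_0^\infty\frac{Q(zu)}{\sqrt{Q(u^2)}}\,\frac{du}{(u-z)^2}.
\end{equation}
Suppose that $\pi\alpha/2+2\eta\le\arg z\le\pi$. By the second bound in \eqref{sectors}, we may rotate the path in \eqref{S} to the ray
$$\arg u=\max\{0,\ \pi\alpha+\eta-\arg z\}\le\pi\alpha/2-\eta.$$
On this ray $|G|\le C_\eta$ by \eqref{sectors}, and $|u-z|\ge c_\eta(|u|+|z|)$. Hence $|S_Q(z)|\le C_\eta$. By conjugation, $S_Q$ is bounded in $\varphi\le|\arg z|\le\pi$ for every $\varphi>\pi\alpha/2$.

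Now define, for $\Re\zeta>0$,
$$g(\zeta)=\frac1{2\pi\ii}\int\big(S_P(z)-S_Q(z)\big)z^{-\zeta-1}\,dz.$$
The contour comes from infinity along $\arg z=-\varphi$, follows the arc $|z|=r$, $|\arg z|\le\varphi$, and returns to infinity along $\arg z=\varphi$. The integral does not depend on $r>0$ or on $\varphi\in(\pi\alpha/2,\pi]$. Taking $\varphi=\pi$, we see that $g(k)=v_k(\ce_1)-v_k(\ce_2)$ for integers $k\ge1$. For $\Re\zeta\ge1$,
$$|g(\zeta)|\le C_\varphi\,r^{-\Re\zeta}\exp\big(Cr^{1/\alpha}+\varphi|\Im\zeta|\big).$$
The choice $r=|\zeta|^\alpha$ shows that $f(\zeta)=\zeta^{\alpha\zeta}g(\zeta)$ has exponential type in $\Re\zeta\ge1$. The choice $r=1$, with $\varphi$ close to $\pi\alpha/2$, shows that $\log^+|f(1+\ii y)|=o(|y|)$.

The function $f$ vanishes on $\Lambda$. If $f\not\equiv0$, then Carleman's formula for a half-plane \cite[Section 1.2]{Bo} gives
$$\sum_{k\in\Lambda,\ k\le T}\frac1k\le\frac1{2\pi}\int_1^T\frac{\log^+|f(1+\ii y)f(1-\ii y)|}{y^2}\,dy+O(1)=o(\log T).$$
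This is impossible for a set of positive density. Hence $g\equiv0$, all the intrinsic volumes agree, and Theorem \ref{thm:main} applies. \qed

\medskip

{\bf Proof of Theorem \ref{thm:sub}(b).} Let $\beta=\sup a_{i+1}/a_i$, $r_0=0$ and $r_i=1/(a_ia_{i+1})$. Put $P_n(t)=\prod_{i\le n}(1+a_i^2t)$. Then
$$(-1)^iP_n(-r_i)\ge c_0P_n(r_i),\quad0\le i\le n,\qquad c_0=\prod_{j\ge0}\left(\frac{1-\beta^{2j+1}}{1+\beta^{2j+1}}\right)^2>0.$$
Choose $\eta>0$ with $e^{2\eta}-1<c_0$, and let $n>l$. For $d\in[-\eta,\eta]^n$, multiply the $m$-th coefficient of $P_n$ by $e^{-2d_m}$, $1\le m\le n$. The new polynomial has a zero in each interval $(-r_i,-r_{i-1})$, $1\le i\le n$. It is therefore the series of an $n$-dimensional ellipsoid $\ce(d)$, whose semi-axes satisfy
\begin{equation}\label{dom}
b_1^2\le e^{2\eta}p_1,\qquad b_i\le a_{i-1}\quad(i\ge2).
\end{equation}
The map
$$\Phi(d)=\left(\log\frac{V_k(\ce(0))}{V_k(\ce(d))}\right)_{k=1}^n$$
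is continuous, and it is injective by Theorem \ref{thm:main}.

Let $e_l$ be the $l$-th coordinate vector. We claim that $\Phi(d)=se_l$, $s\ge0$, implies $\max|d_m|\le8(l+2)\sinh s$. Choose $k$ with $|d_k|$ maximal. If $k=n$, then $d_k=0$. Otherwise apply \eqref{maxpr} with $\mu=0$, exchanging the two ellipsoids if $d_k<0$. It gives $d_k=0$ when $k>l+1$, and $|d_k|\le8(k+1)\sinh s$ in any case. The claim follows.

Fix $s_0>0$ with $8(l+2)\sinh s_0<\eta$; it does not depend on $n$. The set of $s\in[0,s_0]$ for which $se_l$ lies in the range of $\Phi$ is closed and contains $0$. By the claim and invariance of domain, it is also open in $[0,s_0]$. So for every $n>l$ there is an ellipsoid $\ce(d)$ with $\Phi(d)=s_0e_l$.

Along a subsequence $n\to\infty$, each semi-axis of these ellipsoids converges. By \eqref{dom} and dominated convergence in \eqref{Ts}, the limit is an ellipsoid $\ce_2$ and the intrinsic volumes converge to those of $\ce_2$. Thus $V_k(\ce_2)=V_k(\ce_1)$ for $k\ne l$, and $V_l(\ce_2)=e^{-s_0}V_l(\ce_1)$. \qed

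\section{Dual volumes of ellipsoids in Hilbert space}\label{SecDual}

Let $\ce\subset\R^n$ be a centered ellipsoid with series $P$. By \cite[Lemma 2]{MTY1}, for $0<k<n$ the $k$-th dual volume of the polar ellipsoid equals
$$M_k(\ce)=\int_0^\infty\frac{u^{k-1}}{\sqrt{P(u^2)}}\,du,$$
up to a factor depending only on $n$ and $k$. This normalization makes sense for infinite-dimensional ellipsoids, for which all $M_k$ are finite. Equivalently, $M_k(\ce)$ is a multiple of $\mathbb E|X|^{-k}$, where $X$ is a centered Gaussian vector whose covariance has eigenvalues $a_i^2$. For these quantities the analogue of Theorem \ref{thm:main} is false.

\begin{theorem}\label{thm:dual}
There are non-congruent infinite-dimensional ellipsoids $\ce_1$ and $\ce_2$ such that $M_k(\ce_1)=M_k(\ce_2)$ for all integers $k\ge1$.
\end{theorem}

\begin{proof}
Regard $M_k$ as a function of the squared semi-axes. Call a pair $x,y\in(0,\infty)^n$ {\it matched} if the coordinates of $x$ are distinct and $M_k(x)=M_k(y)$ for $1\le k\le n-1$. We show that, arbitrarily close to $(x,0)$, $(y,0)$, there is a matched pair in $(0,\infty)^{n+1}$.

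The matrix
$$\frac{\partial M_k}{\partial x_i}=-\frac12\int_0^\infty\frac{u^{k+1}}{(1+x_iu^2)\sqrt{P(u^2)}}\,du,\qquad1\le i,k\le n-1,$$
is invertible, by the sign-change argument of \cite{MTY1}. Indeed, a non-trivial combination of the functions $1/(1+x_iu^2)$, $i\le n-1$, changes sign at most $n-2$ times on $(0,\infty)$. Hence it cannot be orthogonal, with respect to a positive weight, to all polynomials of degree at most $n-2$.

For $k\le n-1$, the function $M_k(\xi,\sigma)$ and its derivatives in $\xi\in(0,\infty)^n$ are continuous up to $\sigma=0$. The implicit function theorem gives $\eta>0$ and a continuous map $\xi(\sigma,\tau)$ on $[0,\eta]^2$ such that $\xi(0,0)=x$ and
$$M_k(\xi(\sigma,\tau),\sigma)=M_k(y,\tau),\qquad1\le k\le n-1.$$
For $n=1$ we simply take $\xi=x$. The integral $M_n$ diverges in dimension $n$. Therefore the continuous function $M_n(\xi(\sigma,\tau),\sigma)-M_n(y,\tau)$ on $(0,\eta]^2$ tends to $+\infty$ as $\sigma\to0$ with $\tau$ fixed, and to $-\infty$ as $\tau\to0$ with $\sigma$ fixed. It has a zero, which gives the required pair when $\eta$ is small.

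Start with $n=1$, $x=1$, $y=2$, and iterate. Make the steps so small that the total change of each vector in $\ell^1$ is less than $1/4$, and no coordinate falls below half of its initial value. The vectors converge in $\ell^1$ to sequences with positive terms and different sums. For each $k$, the first $k+1$ coordinates stay bounded away from zero, so the equality of the $M_k$ passes to the limit by dominated convergence.
\end{proof}

\end{document}
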